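\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xt}{\tilde{\mathbf{x}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The exact distribution of SOCP solutions\\ in noisy compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse vector can be approximately recovered from a noisy under-determined linear system by minimizing the $\ell_1$ norm subject to a bound on the residual, which is a second-order cone program (SOCP). For Gaussian systems, Stojnic showed that the error and the optimal value of this program concentrate around those of a simple auxiliary problem. We replace this approximation by an identity. In every dimension and for every signal, the nonzero SOCP solution has the law of the auxiliary solution conditioned on one event: that its support size plus a Poisson variable equals the number of equations. From the identity we derive concentration at the optimal rate $n^{-1/2}$, and central limit theorems with explicit variances for the error and the optimal value. We also show that if the number of equations is drawn from an explicit distribution, then Gordon's comparison for convex programs of least-squares type is an equality in law, for minimizers as well as for values.
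\end{abstract}

\noindent\textbf{Index Terms: noisy linear systems; SOCP; Gaussian min-max theorem; central limit theorem; compressed sensing.}

\section{Introduction}

We study the recovery of a vector $\xt\in\R^n$ from
\begin{equation}\label{eq:model}
\y=A\xt+\vv,
\end{equation}
where $A$ is an $m\times n$ matrix with i.i.d.\ standard normal entries and $\vv$ is an independent vector with i.i.d.\ $N(0,\sigma^2)$ entries. In the \emph{linear regime}, $m=\alpha n$ and $\xt$ has at most $k=\beta n$ nonzero components.

Without noise, $\ell_1$ minimization recovers $\xt$ with high probability when $\alpha$ exceeds the weak threshold \cite{Donoho,Stojnic09}
\begin{equation}\label{eq:weak}
\alpha_w(\beta)=\inf_{\theta>0}\big\{\beta(1+\theta^2)+(1-\beta)E(|h|-\theta)_+^2\big\},\qquad h\sim N(0,1).
\end{equation}
With noise, a standard substitute \cite{CRT} is the SOCP
\begin{equation}\label{eq:socp}
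\min_{\x}\ \|\x\|_1\qquad\text{subject to}\qquad\|\y-A\x\|_2\le r.
\end{equation}
Write $\x_{socp}$ for its solution, $\w_{socp}=\x_{socp}-\xt$ for the error, and $f_{obj}=\|\x_{socp}\|_1-\|\xt\|_1$. Stojnic \cite[Theorem 1]{StojnicSOCP} used Gordon's inequality \cite{Gordon} and convex duality to compare \eqref{eq:socp} with an auxiliary problem in which Gaussian vectors replace the matrix. For $\alpha>\alpha_w$, this locates $\|\w_{socp}\|_2$ and $f_{obj}$ up to any fixed relative error. The failure probability is exponentially small, with an unspecified exponent.

That argument and its LASSO counterpart \cite{StojnicLASSO} developed into the convex Gaussian min-max theorem (CGMT) \cite{TOH,TAH}. The limiting LASSO error had been obtained earlier through approximate message passing (AMP) \cite{BM}. The sharpest quantitative results of this kind that we know concern the LASSO, which has the same solution path as \eqref{eq:socp}. Miolane and Montanari \cite{MM} bound the probability of a deviation $\epsilon$ in the squared error by $C\epsilon^{-4}e^{-cn\epsilon^4}$, uniformly in the tuning parameter. Celentano, Montanari and Wei \cite{CMW} treat correlated designs. The resulting accuracy is $n^{-1/4}$ up to logarithms. Li and Wei \cite{LW} reach $n^{-1/3}\log n$ for the AMP iterates associated with the optimally tuned LASSO. Outside the linear regime, Lecu\'e and Shang \cite{LS} determine the error up to constant factors.

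Results at the scale $n^{-1/2}$ exist for other questions. Bellec \cite{Bellec} shows that a data-dependent estimate of the out-of-sample error has this accuracy. Central limit theorems are known for the risk of minimum-norm least squares, which has a closed form \cite{LXW}, and for linear functionals of smooth estimators with a quadratic penalty \cite{Louart}. We are not aware of a limit law for the error of \eqref{eq:socp} or of the LASSO in the linear regime. The CGMT is poorly suited to this question: it compares optimal values, and passing from values to minimizers costs a square root.

In this paper we compare the solutions directly. Let $\x_{aux}$ solve the auxiliary problem, which depends on a free constant $a>0$. Theorem~\ref{thm:exact} says that, apart from an explicit atom at zero,
\begin{equation}\label{eq:informal}
\x_{socp}\ \overset{d}{=}\ \x_{aux}\quad\text{conditioned on}\quad
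\|\x_{aux}\|_0+\mathrm{Poisson}\Big(\frac{ar}{\sqrt{\sigma^2+\|\x_{aux}-\xt\|_2^2}}\Big)=m.
\end{equation}
This holds for all $m\le n$, all $\sigma,r>0$ and all $\xt$, on either side of the threshold \eqref{eq:weak}. Theorem~\ref{thm:main} draws the consequences in the linear regime. It gives the tail bound $Ce^{-cn\epsilon^2}$ for every Lipschitz function of $\x_{socp}$, and Gaussian limits for both quantities in Stojnic's theorem. The limiting variances differ from those of the auxiliary problem, because the conditioning in \eqref{eq:informal} subtracts an explicit term.

Two lines of earlier work are close in spirit to \eqref{eq:informal}. Conic integral geometry gives exact formulas for the probability of noiseless recovery \cite{ALMT}, along with a central limit theorem for intrinsic volumes \cite{GNP}. We borrow from it the method of computing on one face at a time, as in \cite{MT}. Panahi \cite{Panahi} proved a Gordon-type identity in law for zeros of smooth Gaussian processes, and applied it to sequential training algorithms. His identity concerns a perturbation of the original process, and the removal of the perturbation in finite dimensions is left there as an unproved claim. Our identity concerns the unperturbed, nonsmooth program, and its proof uses no Gaussian interpolation.

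Section~\ref{sec:general} proves the identity and its consequences for general $\x$. Section~\ref{sec:signed} gives the identity for signed $\x$. Section~\ref{sec:lasso} turns to the LASSO and other convex programs, and Section~\ref{sec:disc} discusses what remains open.

\section{SOCP's distribution -- general $\x$}\label{sec:general}

Set $\z(\x)=(\x-\xt,\sigma)\in\R^{n+1}$ and $\rho(\x)=\|\z(\x)\|_2$. The matrix $G=[-A,\ \vv/\sigma]$ has i.i.d.\ standard normal entries, and $\y-A\x=G\z(\x)$. Fix $a>0$, let $\h$ be a standard normal vector, and define
\begin{equation}\label{eq:PhiPsi}
\Phi(\z)=\|G\z\|_2,\qquad \Psi(\z)=a\|\z\|_2-\h^T\z .
\end{equation}
The constraint in \eqref{eq:socp} is $\Phi(\z(\x))\le r$. The \emph{auxiliary problem} is
\begin{equation}\label{eq:aux}
\min_{\x}\ \|\x\|_1\qquad\text{subject to}\qquad\Psi(\z(\x))\le r .
\end{equation}
This is the problem that underlies \cite{StojnicSOCP}, with the constant $a$ in place of the norm of a second Gaussian vector.

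The letter $\Theta$ stands for either $\Phi$ or $\Psi$. Both are convex and positively homogeneous. Where $\Theta(\z)>0$, the function $\Theta$ is smooth and $\Theta(\z)=\z^T\nabla\Theta(\z)$. We write
\begin{equation}\label{eq:pa}
\Po(l;\lambda)=\frac{e^{-\lambda}\lambda^l}{l!},\qquad
p_a(m)=\frac{e^{-a^2/2}(a^2/2)^{(m-1)/2}}{2\,\Gamma(\frac{m+1}{2})}\quad(m\ge1),
\end{equation}
with $\Po(l;\lambda)=0$ for $l<0$. A function of a random point is taken to be zero when that point does not exist.

In the first two subsections $G$ is $m\times N$ and $\h\in\R^N$, with $m,N\ge1$ arbitrary. There we compare $\Phi$ and $\Psi$ on an affine subspace. The third subsection sums over sign patterns, and the last two treat large $n$.

\subsection{Minimizing over an affine subspace}

Let $L\subset\R^N$ be an affine subspace of dimension $d$ with $0\notin L$. Call $\z\in L$ a \emph{positive minimizer} of $\Theta$ if it minimizes $\Theta$ over $L$ and $\Theta(\z)>0$. By rotational invariance we may take
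\[
L=\{\ell\,(\xi,1,0):\xi\in\R^d\}\subset\R^d\times\R\times\R^{N-d-1},\qquad \ell>0 .
\]

We start with $\Phi$, and split $G=[G_1,\g,G_3]$ accordingly. If $d\ge m$, then $G_1$ is almost surely onto and there is no positive minimizer. Suppose that $\nu=m-d\ge1$, and let $\Pi$ be the projection onto the orthogonal complement of the range of $G_1$. The minimizer is the least-squares solution $\xi=-(G_1^TG_1)^{-1}G_1^T\g$. The gradient there is $(0,R,\zeta)$, where
\[
R=\|\Pi\g\|_2,\qquad \zeta=G_3^T\Pi\g/R .
\]
Given $(G_1,\g)$, the vector $\zeta$ is standard normal. Given $G_1$, the variable $R$ has the $\chi_\nu$ law and is independent of $\xi$. Hence $\xi,R,\zeta$ are independent.

The law of $\xi$ is rotationally invariant, so it is determined by its first coordinate. Projecting out the other $d-1$ columns of $G_1$ shows that this coordinate is a standard normal divided by an independent $\chi_{\nu+1}$. Thus $\xi$ is distributed as a standard normal vector divided by an independent $\chi_{\nu+1}$, and $(\xi,R)$ has density
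\begin{equation}\label{eq:densPhi}
\frac{\Gamma(\frac{m+1}{2})}{\pi^{d/2}\,\Gamma(\frac{\nu+1}{2})}\,(1+\|\xi\|_2^2)^{-\frac{m+1}{2}}\cdot
\frac{R^{\nu-1}e^{-R^2/2}}{2^{\nu/2-1}\,\Gamma(\frac{\nu}{2})},\qquad R>0 .
\end{equation}

We now turn to $\Psi$, and split $\h=(\h^{(1)},h^{(2)},\h^{(3)})$. Put $b=a/\sqrt{1+\|\xi\|_2^2}$. The stationarity condition is $\h^{(1)}=b\xi$. It has a solution, necessarily unique, exactly when $\|\h^{(1)}\|_2<a$. The gradient there is again of the form $(0,R,\zeta)$, now with $R=b-h^{(2)}$ and $\zeta=-\h^{(3)}$. So $\zeta$ is again standard normal and independent of $(\xi,R)$. At the minimizer,
\[
\Psi(\z)=\ell R,\qquad a\Psi(\z)/\|\z\|_2=bR .
\]
The map $\xi\mapsto b\xi$ has Jacobian $b^{d+2}/a^2$, and $\|b\xi\|_2^2=a^2-b^2$. Therefore $(\xi,R)$ has the sub-probability density
\begin{equation}\label{eq:densPsi}
(2\pi)^{-\frac{d+1}{2}}\,a^{-2}\,b^{d+2}\exp\Big(-\frac{a^2}{2}-\frac{R^2}{2}+bR\Big).
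\end{equation}

For $R>0$, multiply \eqref{eq:densPsi} by $\Po(\nu-1;bR)/p_a(m)$. The factors $e^{bR}$ and $e^{-a^2/2}$ cancel, and the result is
\[
\frac{2^{\nu/2}\,\Gamma(\frac{m+1}{2})}{\pi^{(d+1)/2}\,\Gamma(\nu)}\Big(\frac ba\Big)^{m+1}R^{\nu-1}e^{-R^2/2}.
\]
By the duplication formula $\Gamma(\nu)=2^{\nu-1}\pi^{-1/2}\Gamma(\frac\nu2)\Gamma(\frac{\nu+1}2)$, this equals \eqref{eq:densPhi}. We record the conclusion.

\begin{lemma}\label{lem:affine}
Almost surely, $\Phi$ and $\Psi$ each have at most one positive minimizer on $L$. Denote them by $\z_\Phi$ and $\z_\Psi$. For every Borel $F\ge0$,
\[
p_a(m)\,E\,F\big(\z_\Phi,\nabla\Phi(\z_\Phi)\big)
=E\Big[F\big(\z_\Psi,\nabla\Psi(\z_\Psi)\big)\,
\Po\Big(m-d-1;\frac{a\Psi(\z_\Psi)}{\|\z_\Psi\|_2}\Big)\Big].
\]
\end{lemma}
\begin{proof}
For $d<m$ this is the equality of densities just obtained. For $d\ge m$ both sides vanish.
\end{proof}

\subsection{Fixing the size of the residual}

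The SOCP prescribes the residual and minimizes a function that is linear on each orthant. We pass to that setting by the change of variables behind Rice's level-crossing formula.

Let $L$ be an affine subspace of dimension $j\ge1$ with $0\notin L$, and let $\cc^T\z$ be nonconstant on $L$. For $r>0$, call $\z\in L$ an \emph{$r$-point} of $\Theta$ if $\Theta(\z)=r$ and, for some $\theta>0$, the vector $\nabla\Theta(\z)+\theta\cc$ is orthogonal to the directions of $L$.

\begin{lemma}\label{lem:level}
Almost surely, $\Phi$ and $\Psi$ each have at most one $r$-point. Denote them by $\z_\Phi^r$ and $\z_\Psi^r$. For every $r>0$ and every Borel $F\ge0$,
\begin{equation}\label{eq:level}
p_a(m)\,E\,F\big(\z^r_\Phi,\nabla\Phi(\z^r_\Phi)\big)
=E\Big[F\big(\z^r_\Psi,\nabla\Psi(\z^r_\Psi)\big)\,\Po\Big(m-j;\frac{ar}{\|\z^r_\Psi\|_2}\Big)\Big].
\end{equation}
\end{lemma}
\begin{proof}
Consider the parallel slices $L_\tau=\{\z\in L:\cc^T\z=\tau\}$, of dimension $j-1$. An $r$-point is a positive minimizer on its slice. By the formulas of the previous subsection, almost surely one of two cases occurs. In the first, no slice has a positive minimizer, and there are no $r$-points. In the second, every slice has a unique minimizer $\z_\tau$, which is smooth in $\tau$.

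In the second case $V(\tau)=\Theta(\z_\tau)$ is convex. Where $V>0$, the vector $\nabla\Theta(\z_\tau)-V'(\tau)\cc$ is orthogonal to the directions of $L$. So the $r$-points are the $\z_\tau$ with $V(\tau)=r$ and $V'(\tau)<0$. The set $\{V>0,\ V'<0\}$ is either empty or an open interval unbounded to the left. In the latter case $V$ maps it homeomorphically onto a half-line $(r_0,\infty)$. This proves uniqueness.

It suffices to prove \eqref{eq:level} for bounded continuous $F\ge0$. For $0<r_1<r_2$,
\[
\int_{r_1}^{r_2}F\big(\z^r_\Theta,\nabla\Theta(\z^r_\Theta)\big)\,dr
=\int_\R \mathbf 1\{r_1<V(\tau)<r_2\}\,(-V'(\tau))_+\,F\big(\z_\tau,\nabla\Theta(\z_\tau)\big)\,d\tau .
\]
Both $V(\tau)$ and $V'(\tau)$ are functions of $(\z_\tau,\nabla\Theta(\z_\tau))$, and they are the same functions for $\Phi$ and for $\Psi$. Take expectations and apply Lemma~\ref{lem:affine} on each slice, with $d=j-1$. This gives \eqref{eq:level} for almost every $r$.

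The $r$-point exists exactly for $r$ in $(r_0,\infty)$ and is continuous in $r$ there. So the quantities inside both expectations in \eqref{eq:level} are bounded and left-continuous in $r$. By dominated convergence both sides are left-continuous, and \eqref{eq:level} holds for every $r>0$.
\end{proof}

\subsection{Matching the SOCP and the auxiliary problem}\label{sec:match}

Return to $N=n+1$, with $m\le n$. Let $\uu(\x)$ consist of the first $n$ coordinates of $-\nabla\Theta(\z(\x))$. Call $\x$ a \emph{regular solution} for $\Theta$ if
\begin{equation}\label{eq:kkt}
\x\ne0,\qquad \Theta(\z(\x))=r,\qquad \uu(\x)\in\theta\,\partial\|\x\|_1\ \text{ for some }\theta>0 .
\end{equation}
For a nonzero sign pattern $\omega\in\{-1,0,1\}^n$, take
\[
L_\omega=\{\z(\x):x_i=0\text{ whenever }\omega_i=0\},\qquad \cc=(\omega,0).
\]
This subspace has dimension $\|\omega\|_0$, and it avoids $0$ because $\sigma>0$. The regular solutions with sign pattern $\omega$ correspond to the $r$-points on $L_\omega$ that satisfy
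\begin{equation}\label{eq:side}
\operatorname{sign}(\x)=\omega,\qquad |u_i|\le\theta\ \text{ whenever }\omega_i=0 .
\end{equation}
Since $\theta=\omega_iu_i$ on the support, \eqref{eq:side} is a condition on the point and the gradient alone. It is the same condition for $\Phi$ and $\Psi$.

By Lemma~\ref{lem:level} there are almost surely finitely many regular solutions. If one exists, then it is optimal with Lagrange multiplier $1/\theta$. Every optimal point then satisfies \eqref{eq:kkt} with the same $\theta$. The set of regular solutions is thus convex and finite, so it has at most one element. For $\Psi$ we denote it by $\x_{aux}$.

For $\Phi$, Slater's condition holds because $A$ is almost surely onto. If $\|\y\|_2\le r$, then $\x_{socp}=0$. Otherwise the multiplier is positive and $\x_{socp}$ is the regular solution. We arrive at the first main result.

\begin{theorem}\label{thm:exact}
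Let $1\le m\le n$, let $\sigma,r,a>0$, and let $\xt\in\R^n$ be arbitrary. Set
\[
\uu_{socp}=\frac{A^T(\y-A\x_{socp})}{r},\qquad
\uu_{aux}=\h_{1:n}-\frac{a(\x_{aux}-\xt)}{\rho(\x_{aux})},
\]
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{1}{p_a(m)}\Po\Big(m-\|\x_{aux}\|_0;\ \frac{ar}{\rho(\x_{aux})}\Big),
\end{equation}
with $\Lambda=0$ if \eqref{eq:aux} has no regular solution. Then for every Borel $F\ge0$,
\begin{equation}\label{eq:exact}
E\big[F(\x_{socp},\uu_{socp})\,\mathbf 1\{\x_{socp}\ne0\}\big]=E\big[F(\x_{aux},\uu_{aux})\,\Lambda\big].
\end{equation}
The remaining mass is $P(\x_{socp}=0)=P\big((\sigma^2+\|\xt\|_2^2)\chi_m^2\le r^2\big)$. For $a=\sqrt m$,
\begin{equation}\label{eq:Lbound}
\Lambda\le\sqrt{4\pi m},\qquad\text{and}\qquad
\Lambda\le\sqrt{\frac{2m}{m-\|\x_{aux}\|_0}}\quad\text{if }\|\x_{aux}\|_0<m .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:level} on $L_\omega$ to $F$ times the indicator of \eqref{eq:side}, and sum over $\omega$. This gives \eqref{eq:exact}. The mass at zero is $P(\|\y\|_2\le r)$. The Stirling bound $\Gamma(x+\frac12)\le\sqrt{2\pi}(x/e)^x$ gives $p_{\sqrt m}(m)\ge(4\pi m)^{-1/2}$. Finally, $\Po(l;\lambda)\le1$ for all $l$, and $\Po(l;\lambda)\le\Po(l;l)\le(2\pi l)^{-1/2}$ for $l\ge1$.
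\end{proof}

Dividing \eqref{eq:exact} by its value at $F=1$ gives \eqref{eq:informal}.

The case $m=n=\sigma=1$, $\xt=0$ can be checked by hand. Let $\varphi$ be the standard normal density. For the SOCP we have $\theta=|A|$ and $|v|=r+\theta|x|$, so on $x>0$ the pair $(x,\theta)$ has density $2\theta\varphi(\theta)\varphi(r+\theta x)$. For the auxiliary problem we have $h_1=\theta+ax/\rho$ and $h_2=a/\rho-\theta x-r$, and the density is $\theta\varphi(\theta)\varphi(r+\theta x)e^{-a^2/2+ar/\rho}$. The ratio is $2e^{a^2/2-ar/\rho}=\Lambda$.

\subsection{Analyzing the auxiliary problem}

For the rest of Section~\ref{sec:general}, $a=\sqrt m$. By symmetry we assume $\tilde x_i\ge0$ for all $i$. Put
\[
\alpha=m/n,\qquad \kappa=r/\sqrt n,\qquad \mu_i=\sqrt n\,\tilde x_i .
\]
For variables $\psi_1,\dots,\psi_n$, write $\overline{\psi}=\frac1n\sum_i\psi_i$ and $\av{\psi}=E\overline\psi$. We fix $\delta\in(0,1)$ and assume the following.
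\begin{itemize}
\item[(A1)] $\delta\le\alpha<1$ and $\sigma,\kappa\in[\delta,1/\delta]$.
\item[(A2)] Either $\xt$ is $k$-sparse with $\alpha_w(k/n)\le\alpha-\delta$, or $\|\xt\|_2\le1/\delta$.
\item[(A3)] $\kappa^2\le(1-\delta)\,\alpha\,\big(\sigma^2+\av{\min(\mu^2,\delta^{-2})}\big)$.
\end{itemize}
The first alternative in (A2) is the setting of \cite{StojnicSOCP}, and it allows arbitrarily large entries. The second requires no sparsity. Condition (A3) says that $\x=0$ is infeasible with a margin, and not merely because of a few huge entries. It holds for every $\xt$ if $r^2\le(1-\delta)\sigma^2m$. For small enough $\delta$, it also allows $r=\sigma\sqrt m$ when a fixed fraction of the $\mu_i$ are bounded away from zero.

Below, $c$, $C$ and $\epsilon_0$ are positive constants that depend only on $\delta$. Limits are taken as $n\to\infty$ along any sequence of problems satisfying (A1)--(A3).

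\subsubsection{Reducing to two scalars}

Let $\eta(x;\theta)=\operatorname{sign}(x)(|x|-\theta)_+$. For $p=(t,\theta)\in(0,\infty)^2$ and $i\le n$, define
\[
q_i=\eta(t\mu_i+h_i;\theta)-t\mu_i,\qquad
I_i=\mathbf 1\{|t\mu_i+h_i|>\theta\},\qquad
s_i=\frac{h_i-q_i}{\theta}\in\partial|t\mu_i+q_i|,
\]
\[
e_i=\min_{q\in\R}\Big\{\frac{q^2}{2}-h_iq+\theta(|t\mu_i+q|-t\mu_i)\Big\}.
\]
The minimum is attained at $q_i$. As functions of $h_i$, these satisfy $q_i'=I_i$ almost everywhere and $e_i'=-q_i$. Set $\x(p)=\xt+\mathbf q/(t\sqrt n)$ and
\begin{equation}\label{eq:Fn}
\cF_n(p)=\Big(\sigma^2t^2+\overline{q^2}-\alpha,\ \ \kappa t+\overline{hq}+\frac{\sigma t\,h_{n+1}}{\sqrt n}-\alpha\Big).
\end{equation}

Suppose that $\cF_n(p)=0$ and $\x(p)\neq0$. The first equation gives $\rho(\x(p))=\sqrt\alpha/t$, and hence $\uu(\x(p))=\h_{1:n}-\mathbf q=\theta\mathbf s$. The second then gives $\Psi(\z(\x(p)))=r$. Thus $\x_{aux}=\x(p)$, and
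\begin{align}
\|\x_{aux}-\xt\|_2^2&=\alpha/t^2-\sigma^2,\label{eq:id1}\\
\|\x_{aux}\|_1-\|\xt\|_1&=\frac{\sqrt n}{t\theta}\Big(\overline e+\frac\alpha2+\frac{\sigma^2t^2}{2}-\kappa t-\frac{\sigma t\,h_{n+1}}{\sqrt n}\Big),\label{eq:id2}\\
\|\x_{aux}\|_0+\frac{ar}{\rho(\x_{aux})}-m&=n\big(\overline I-\overline{hq}\big)-\sqrt n\,\sigma t\,h_{n+1}.\label{eq:id3}
\end{align}

\subsubsection{Solving the deterministic equations}

Let $Q=\av{q^2}$ and $W=\av I$. Gaussian integration by parts gives $\av{hq}=W$, so
\begin{equation}\label{eq:F}
\cF(p)=E\cF_n(p)=(\sigma^2t^2+Q-\alpha,\ \ \kappa t+W-\alpha).
\end{equation}
The equations $\cF=0$ are the usual state evolution equations \cite{BM,MM}, parametrized by the residual. We need uniform bounds on their solution and on their Jacobian. Define
\begin{align*}
S&=\av{\varphi(\theta-t\mu)+\varphi(\theta+t\mu)}=\av{hsI}, &
B&=\theta W-S=-\av{qsI},\\
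T&=\av{\mu(\varphi(\theta-t\mu)-\varphi(\theta+t\mu))}=-\av{\mu h(1-I)}, &
U&=t^2\big(\sigma^2+\av{\mu^2(1-I)}\big),
\end{align*}
and $\Delta=\theta(UW+B^2)$. Note that $S>0$, $T\ge0$ and $\Delta>0$. Since $\partial_tq_i=-\mu_i(1-I_i)$ and $\partial_\theta q_i=-s_iI_i$, the Jacobian of $\cF$ is
\[
J=\begin{pmatrix}2U/t&2B\\ \kappa+T&-S\end{pmatrix}.
\]
Splitting $Q-W=\av{q(q-h)}$ according to the value of $I$ gives $Q-W=\theta B+U-\sigma^2t^2-tT$. At a zero of $\cF$ we also have $Q-W=\kappa t-\sigma^2t^2$. So at every zero,
\begin{equation}\label{eq:det}
t(\kappa+T)=U+\theta B,\qquad \det J=-2\Delta/t .
\end{equation}

\begin{lemma}\label{lem:det}
The map $\cF$ has a unique zero $p_*\in(0,\infty)^2$. At $p_*$, each of $t$, $\theta$, $W$, $\alpha-W$, $\av{q^2I}$ and $\Delta$ lies in $[c,C]$, and $\|J^{-1}\|\le C$. Within distance $2\epsilon_0$ of $p_*$, the derivatives of $Q$, $W$ and $\av e$ of order at most two are bounded by $C$.
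\end{lemma}
\begin{proof}
We will use that, for $\theta>0$,
\begin{equation}\label{eq:Q0}
Q(0,\theta)=E(|h|-\theta)_+^2=P(|h|>\theta)-\theta E(|h|-\theta)_+<W(0,\theta)\le W(t,\theta).
\end{equation}

\emph{Existence and uniqueness.} For fixed $t$, the function $W$ decreases strictly from $1$ to $0$ in $\theta$. So for $0<t<\alpha/\kappa$ the second equation defines a smooth curve $\theta(t)$. Consider the first component of $\cF$ along this curve. As $t\downarrow0$, it has a negative limit by \eqref{eq:Q0}, since $\alpha<1$. As $t\uparrow\alpha/\kappa$, we have $\theta(t)\to\infty$, and the limit is $\alpha^2(\sigma^2+\av{\mu^2})/\kappa^2-\alpha$. This is positive by (A3). At any zero, the derivative along the curve is $2\Delta/(tS)>0$ by \eqref{eq:det}. Hence there is exactly one zero. The bounds below refer to it.

\emph{Bounds on $t$.} The first equation gives $t\le1/\delta$. Suppose first that $\|\xt\|_2\le1/\delta$. Then $\partial_tQ\le2t/\delta^2$, and \eqref{eq:Q0} yields $\kappa t-\sigma^2t^2=Q-W\le t^2/\delta^2$. So $t\ge c$.

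In the sparse case we may assume $t<\kappa/\sigma^2$, so that $\theta\av{qs}=W-Q<0$. Fix $\theta_0>0$. Put $s_i^0=1$ on a set of $k$ indices containing the support of $\xt$. For the other indices, let $s^0_i$ be the point of $[-1,1]$ nearest to $h_i/\theta_0$. Then $s_i^0\in\partial|t\mu_i|$, and monotonicity of the subdifferential gives $q_is_i^0\le q_is_i$. Therefore
\[
W=\av{qh}\le\av{q(h-\theta_0s^0)}\le\sqrt{\alpha\,\av{(h-\theta_0s^0)^2}} .
\]
Optimizing over $\theta_0$ gives $W\le\sqrt{\alpha\alpha_w}\le\alpha-\delta/2$. Hence $\kappa t=\alpha-W\ge\delta/2$.

\emph{Bounds on $\theta$.} From $P(|h|>\theta)\le W\le1-\kappa t$ we get $\theta\ge c$. For the upper bound, $|q_i|\ge\theta-|h_i|$ when $I_i=1$, so
\[
W\le 4/\theta^2+P(|h|>\theta/2).
\]
Also $Eq_i^2$ is nondecreasing in $\mu_i$, so $Q\ge t^2\av{\min(\mu^2,\delta^{-2})}\,P(|h|\le\theta-\delta^{-2})$. Together with $\cF=0$ and (A3), this gives
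\[
(\alpha-W)^2\,P(|h|\le\theta-\delta^{-2})\le(1-\delta)\alpha^2 .
\]
The last two displays are incompatible for large $\theta$. Hence $\theta\le C$.

\emph{Remaining bounds.} We have $W\ge P(|h|>\theta)$, $\alpha-W=\kappa t$, $\av{q^2I}\ge E(h-\theta)_+^2$ and $\Delta\ge\theta\sigma^2t^2W$. In the derivatives of $Q$, $W$ and $\av e$, every factor $\mu_i$ produced by $\partial_t$ is multiplied by a Gaussian density or tail at $t\mu_i\pm\theta$. Since $t\ge c$ and $\theta\le C$ near $p_*$, these products are bounded uniformly in $\mu_i$. Finally, \eqref{eq:det} bounds $J^{-1}$.
\end{proof}

From now on, $t,\theta,W,S,\dots$ without an argument denote values at $p_*$. We write
\begin{equation}\label{eq:xstar}
\x_*=\x(p_*)=\eta\Big(\xt+\frac{\h_{1:n}}{t\sqrt n};\ \frac{\theta}{t\sqrt n}\Big).
\end{equation}
This is soft thresholding with deterministic parameters, and $E\|\x_*-\xt\|_2^2=\alpha/t^2-\sigma^2$.

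\subsubsection{Concentration of $\x_{aux}$}

Let $\psi$ be one of $q^2$, $hq$, $e$, $I$. Consider a ball of radius $u\le\epsilon_0$ centered within $\epsilon_0$ of $p_*$, and let $o_i$ be the oscillation of $\psi_i$ over it. We claim that
\begin{equation}\label{eq:osc}
|\psi_i|+o_i\le C(1+h_i^2),\qquad Eo_i+Eo_i^2\le Cu .
\end{equation}
Near $p_*$, both $|q_i|$ and $\mu_i(1-I_i)$ are at most $C(1+|h_i|)$. So $q_i$ is $C(1+|h_i|)$-Lipschitz in $p$, which settles $q^2$ and $hq$. For $e$, the envelope theorem gives, at every $p$,
\begin{equation}\label{eq:env}
\theta\,\partial_\theta e_i=\theta(|t\mu_i+q_i|-t\mu_i),\qquad
t\,\partial_te_i=\theta t\mu_i(s_i-1)=\theta\,\partial_\theta e_i-q_i(h_i-q_i).
\end{equation}
Both are at most $2\theta|q_i|$ in absolute value. Finally, $I_i$ can vary over the ball with center $(t',\theta')$ only if $\big||t'\mu_i+h_i|-\theta'\big|\le u(1+\mu_i)$. For $u\le t'/2$, this has probability at most $Cu(1+\mu_i)\exp(-\frac12(c\mu_i-C)_+^2)\le Cu$. This proves \eqref{eq:osc}.

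Fix a small $\nu>0$ and let $\epsilon\le\epsilon_0$. Cover the ball $\|p-p_*\|_2\le\epsilon$ by $O(\nu^{-2})$ balls of radius $\nu\epsilon$. On each of them, $\overline\psi-\av\psi$ differs from its value at the center by at most $\overline o+\av o$, and $\av o\le C\nu\epsilon$. Apply Bernstein's inequality to $\overline\psi$ at the centers and to $\overline o$. With probability at least $1-C_\nu e^{-c_\nu n\epsilon^2}$,
\begin{equation}\label{eq:unif}
\sup_{\|p-p_*\|_2\le\epsilon}|\overline\psi-\av\psi|\le C\nu\epsilon\ \text{ for all four }\psi,\qquad
|h_{n+1}|\le\nu\epsilon\sqrt n,\qquad \overline{h^2}\le2 .
\end{equation}
On this event, for all $p$ in the ball,
\[
\|p-J^{-1}\cF_n(p)-p_*\|_2\le C(\epsilon^2+\nu\epsilon)\le\epsilon,
\]
provided that $\nu$ and $\epsilon_0$ are small in terms of $\delta$. By Brouwer's theorem, the continuous map $p\mapsto p-J^{-1}\cF_n(p)$ has a fixed point $\hat p$ in the ball. It is a zero of $\cF_n$.

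\begin{lemma}\label{lem:conc}
Let $0<\epsilon\le\epsilon_0$. With probability at least $1-Ce^{-cn\epsilon^2}$, the regular solution $\x_{aux}$ exists and equals $\x(\hat p)$ for a zero $\hat p$ of $\cF_n$, and
\[
\|\hat p-p_*\|_2\le\epsilon,\qquad \big|\|\x_{aux}\|_0/n-W\big|\le C\epsilon,\qquad \|\x_{aux}-\x_*\|_2\le C\epsilon .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:unif}, $|\overline I(\hat p)-W|\le C\epsilon$. In particular $\x(\hat p)\ne0$, so $\x(\hat p)=\x_{aux}$. The last bound follows from the Lipschitz bound on $q_i$ and from $\overline{h^2}\le2$.
\end{proof}

The pair $\hat p=(\hat t,\hat\theta)=(\sqrt\alpha/\rho(\x_{aux}),\|\uu_{aux}\|_\infty)$ does not depend on $\epsilon$. Hence $\hat p-p_*=O_P(n^{-1/2})$.

\subsubsection{Linearizing around $p_*$}

For each fixed $C_1$ and each of the four choices of $\psi$,
\begin{equation}\label{eq:equi}
\sup_{\|p-p_*\|_2\le C_1/\sqrt n}\sqrt n\,\big|(\overline\psi-\av\psi)(p)-(\overline\psi-\av\psi)(p_*)\big|=o_P(1).
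\end{equation}
To see this, cover the ball by $O(C_1^2/\nu^2)$ balls of radius $\nu/\sqrt n$. By \eqref{eq:osc}, the normalized difference at each center has variance $O(n^{-1/2})$. The bound $\sqrt n(\overline o+\av o)$ on its variation over a small ball has mean at most $C\nu$ and variance $O(n^{-1/2})$. Now let $n\to\infty$ and then $\nu\to0$.

At $p_*$, define
\begin{align*}
Z_1&=\sqrt n(\overline{q^2}-Q), & Z_2&=\sqrt n(\overline{hq}-W)+\sigma t\,h_{n+1},\\
Z_3&=\sqrt n(\overline e-\av e)-\sigma t\,h_{n+1}, & D&=\sqrt n(\overline I-\overline{hq})-\sigma t\,h_{n+1}.
\end{align*}
From $\cF_n(\hat p)=0$ and \eqref{eq:equi} we get $\sqrt n\,J(\hat p-p_*)=-(Z_1,Z_2)^T+o_P(1)$. By \eqref{eq:det} and Cramer's rule,
\begin{equation}\label{eq:that}
\sqrt n\,\frac{\hat t-t}{t}=-\frac{SZ_1+2BZ_2}{2\Delta}+o_P(1).
\end{equation}

For the objective, let $\mathcal N(p)=\av e+\alpha/2+\sigma^2t^2/2-\kappa t$, as a function of $p=(t,\theta)$. At $p_*$,
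\[
\mathcal N=\av e-Q/2+W=\theta\av{|t\mu+q|-t\mu}.
\]
Now \eqref{eq:env} and $W-Q=\sigma^2t^2-\kappa t$ give $\theta\,\partial_\theta\mathcal N=t\,\partial_t\mathcal N=\mathcal N$ at $p_*$. So $\mathcal N/(t\theta)$ is stationary at $p_*$, where $\sqrt n\,\mathcal N/(t\theta)=E\|\x_*\|_1-\|\xt\|_1$.

We also need covariances with $D$. Integration by parts gives $E[g(h_i)(h_iq_i-I_i)]=E[g'(h_i)q_i]$, which we use for $g=q^2$, $hq$ and $e$. Since $\av{q^2I}=\alpha-U$ and $\av{hqI}=\alpha-U-\theta B$,
\begin{equation}\label{eq:cov}
\Cov(Z_1,D)=-2(\alpha-U),\quad \Cov(Z_2,D)=-(2\alpha-U-\theta B),\quad \Cov(Z_3,D)=\alpha .
\end{equation}
In the same way $E(h_iq_i-I_i)^2=Eq_i^2+EI_i$, a scalar case of the second-order Stein identity \cite{BZ}. Hence $\Var D=\alpha+W$.

\begin{lemma}\label{lem:lin}
As $n\to\infty$,
\begin{align*}
\sqrt n\big(\|\x_{aux}-\xt\|_2^2-E\|\x_*-\xt\|_2^2\big)&=\frac{\alpha}{t^2\Delta}(SZ_1+2BZ_2)+o_P(1),\\
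\|\x_{aux}\|_1-E\|\x_*\|_1&=\frac{Z_3}{t\theta}+o_P(1),\\
n^{-1/2}\big(\|\x_{aux}\|_0+ar/\rho(\x_{aux})-m\big)&=D+o_P(1),\\
\Lambda&=\sqrt{\frac{2\alpha}{\alpha-W}}\,\exp\Big(-\frac{D^2}{2(\alpha-W)}\Big)+o_P(1).
\end{align*}
\end{lemma}
\begin{proof}
The first line follows from \eqref{eq:id1} and \eqref{eq:that}. The second follows from \eqref{eq:id2}, \eqref{eq:equi} and the stationarity of $\mathcal N/(t\theta)$. The third follows from \eqref{eq:id3} and \eqref{eq:equi}, since $\av{I-hq}=0$ for all $p$.

For the last line, Stirling's formula gives $p_{\sqrt m}(m)\sim(4\pi m)^{-1/2}$. It also gives $\Po(l;\lambda)\sim(2\pi l)^{-1/2}e^{-(\lambda-l)^2/(2l)}$ when $l\to\infty$ and $\lambda-l=O(\sqrt l)$. Here $l=n(\alpha-W)+O_P(\sqrt n)$ by Lemma~\ref{lem:conc}, and $\lambda-l$ is given by the third line.
\end{proof}

\subsection{Putting the pieces together}

We can now transfer the last two lemmas to the SOCP. With all quantities evaluated at $p_*$, define
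\begin{align}
\gamma_w^2&=\frac{\alpha^2}{t^4\Delta^2}\Big[\frac1n\sum_{i=1}^n\Var\big(Sq_i^2+2Bh_iq_i\big)+4B^2\sigma^2t^2-\frac2\alpha\big(\alpha(S+2B)-\Delta\big)^2\Big],\label{eq:gw}\\
\gamma_f^2&=\frac1{t^2\theta^2}\Big[\frac1n\sum_{i=1}^n\Var(e_i)+\sigma^2t^2-\frac\alpha2\Big].\label{eq:gf}
\end{align}
These involve only one-dimensional Gaussian integrals.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Let $(t,\theta)$ be the zero of \eqref{eq:F}, and let $\x_*$ be as in \eqref{eq:xstar}.
\begin{enumerate}
\item[(i)] For every Borel set $\mathcal E\subset\R^n$,
\[
P(\x_{socp}\in\mathcal E)\le C\,P(\x_{aux}\in\mathcal E)+Ce^{-cn}.
\]
\item[(ii)] For every $1$-Lipschitz $g:\R^n\to\R$ and every $\epsilon\in(0,1]$,
\[
P\big(|g(\x_{socp})-Eg(\x_*)|>\epsilon\big)+P\big(\big|\|\x_{socp}\|_0/n-W\big|>\epsilon\big)\le Ce^{-cn\epsilon^2}.
\]
\item[(iii)] We have $\gamma_w^2,\gamma_f^2\in[c,C]$. With $j=\|\x_{socp}\|_0$, each of
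\[
\frac{\sqrt n}{\gamma_w}\Big(\|\w_{socp}\|_2^2-\Big(\frac{\alpha}{t^2}-\sigma^2\Big)\Big),\qquad
\frac{f_{obj}-(E\|\x_*\|_1-\|\xt\|_1)}{\gamma_f},
\]
\[
\sqrt{\frac{2m}{m^2-j^2}}\,\Big(\frac{r\sqrt m}{\sqrt{\sigma^2+\|\w_{socp}\|_2^2}}-(m-j)\Big)
\]
converges in distribution to $N(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By (A3), $P(\x_{socp}=0)\le P(\chi^2_m\le(1-\delta)m)\le e^{-cn}$. Since $\alpha-W\ge c$, Lemma~\ref{lem:conc} gives $\|\x_{aux}\|_0\le m-cn$ outside an event of probability $Ce^{-cn}$. By \eqref{eq:Lbound}, we have $\Lambda\le C$ outside that event and $\Lambda\le\sqrt{4\pi m}$ on it. Now use \eqref{eq:exact}. The same bounds show that $\Lambda$ is uniformly integrable.

(ii) The map $\h\mapsto\x_*$ is $(t\sqrt n)^{-1}$-Lipschitz. Gaussian concentration gives $P(|g(\x_*)-Eg(\x_*)|>\epsilon/2)\le2e^{-cn\epsilon^2}$. Lemma~\ref{lem:conc}, applied with a small multiple of $\epsilon$, then gives the claim for $\x_{aux}$. Part (i) transfers it to $\x_{socp}$.

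(iii) Let $Y(\x_{aux})=Z+o_P(1)$ be any of the first three expansions in Lemma~\ref{lem:lin}. The pair $(Z,D)$ is a normalized sum of independent centered terms with bounded fourth moments, plus an independent Gaussian term. Pass to a subsequence along which $\alpha$, $W$ and the covariance matrix of $(Z,D)$ converge. By Lyapunov's theorem, $(Z,D)$ then converges to a Gaussian pair. We keep the same letters for the limits. By \eqref{eq:exact}, Lemma~\ref{lem:lin} and uniform integrability, for real $u$,
\[
Ee^{\mathrm iuY(\x_{socp})}\ \longrightarrow\
E\Big[e^{\mathrm iuZ}\sqrt{\frac{2\alpha}{\alpha-W}}\,e^{-D^2/(2(\alpha-W))}\Big].
\]
Since $\Var D=\alpha+W$, the weight on the right has mean one. It turns $D$ into a centered normal variable of variance $(\alpha^2-W^2)/(2\alpha)$, and it leaves the conditional law of $Z$ given $D$ unchanged. So the limit is centered normal with variance
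\begin{equation}\label{eq:var}
\Var Z-\frac{\Cov(Z,D)^2}{\alpha+W}+\frac{\Cov(Z,D)^2}{(\alpha+W)^2}\cdot\frac{\alpha^2-W^2}{2\alpha}
=\Var Z-\frac{\Cov(Z,D)^2}{2\alpha}.
\end{equation}

By \eqref{eq:cov}, $\Cov(SZ_1+2BZ_2,D)=-2(\alpha(S+2B)-\Delta)$. Thus \eqref{eq:var} equals $\gamma_w^2$, $\gamma_f^2$ and $(\alpha^2-W^2)/(2\alpha)$ in the three cases. In the third case, part (ii) lets us replace $W$ by $j/n$.

It remains to bound the variances from below, the upper bounds being clear from Lemma~\ref{lem:det}. By Cauchy--Schwarz, \eqref{eq:var} is at least $\frac{\alpha-W}{2\alpha}\Var Z\ge c\Var Z$. The term in $h_{n+1}$ gives $\Var Z_3\ge\sigma^2t^2$ and $\Var(SZ_1+2BZ_2)\ge4B^2\sigma^2t^2$. If $|B|$ is below a small constant, then $S=\theta W-B\ge c$. In that case \eqref{eq:cov} gives $|\Cov(SZ_1+2BZ_2,D)|\ge2S\av{q^2I}-C|B|\ge c$, and the variance is again at least $c$.

Every subsequence therefore has a further subsequence along which the normalized statistics converge to $N(0,1)$. This proves (iii).
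\end{proof}

Taking $g(\x)=\|\x-\xt\|_2$ and $g(\x)=\|\x\|_1/\sqrt n$ in (ii) covers the two quantities of \cite[Theorem 1]{StojnicSOCP}. By (iii), the rate $n^{-1/2}$ cannot be improved. The last statistic in (iii) gives asymptotically exact confidence intervals for the prediction error $\sigma^2+\|\w_{socp}\|_2^2$, using only $m$, $r$ and the support size. The corresponding point estimate $mr^2/(m-j)^2$ is the one studied in \cite{MM,Bellec}.

\subsubsection{Generic performance at the optimal $r$}

In the generic (worst-case) scenario of \cite{StojnicSOCP}, the nonzero entries of $\xt$ are very large. The best radius found there is $r=\sigma\sqrt{(\alpha-\alpha_w)n}$. In this case the variances simplify. Let $\theta_w$ be the minimizer in \eqref{eq:weak}, and set
\[
V_w=\beta(2+4\theta_w^2)+(1-\beta)\Var\big((|h|-\theta_w)_+^2\big).
\]

\begin{corollary}\label{cor:generic}
Fix $\sigma>0$, $\beta>0$ and $\alpha\in(\alpha_w(\beta),1)$. Let $\xt$ have $\beta n$ nonzero entries, each of magnitude at least $(\log n)/\sqrt n$, and let $r=\sigma\sqrt{(\alpha-\alpha_w)n}$. Then
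\[
\sqrt n\Big(\|\w_{socp}\|_2^2-\frac{\sigma^2\alpha_w}{\alpha-\alpha_w}\Big)\Rightarrow
N\Big(0,\ \frac{\sigma^4\alpha\,(\alpha V_w-2\alpha_w^2)}{(\alpha-\alpha_w)^4}\Big),
\]
\[
f_{obj}\Rightarrow N\Big(0,\ \frac{\sigma^2(V_w+2\alpha-4\alpha_w)}{4\theta_w^2(\alpha-\alpha_w)}\Big).
\]
\end{corollary}
\begin{proof}
Conditions (A1)--(A3) hold for small $\delta$. First put $\mu_i=\infty$ on the support, so that $q_i=h_i-\theta$ there. Then $T=0$, $U=\sigma^2t^2$, $e_i=-q_i^2/2$ and $Q-W=\theta B$. Also $Q$ is the function minimized in \eqref{eq:weak}. At $\theta_w$ we have $2B=\partial_\theta Q=0$, so $W=Q=\alpha_w$ and $S=\theta_w\alpha_w$.

Hence $p_0=(\sqrt{\alpha-\alpha_w}/\sigma,\ \theta_w)$ is a zero of $\cF$. At this zero, $U=\alpha-\alpha_w$, $\Delta=SU$, $\mathcal N=0$ and $\frac1n\sum_i\Var(q_i^2)=V_w$. Substituting in \eqref{eq:gw} and \eqref{eq:gf} gives the stated variances.

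For finite $\mu_i\ge\log n$, Gaussian tail bounds show that near $p_0$ these quantities, and the derivatives of $\cF$, change by $O(n^{-2})$. The Jacobian at $p_0$ is invertible, so $\cF$ has a zero within $O(n^{-2})$ of $p_0$. By Lemma~\ref{lem:det} this zero is $p_*$, and Theorem~\ref{thm:main} applies.
\end{proof}

In particular, $\|\w_{socp}\|_2$ exceeds $\sigma\sqrt{\alpha_w/(\alpha-\alpha_w)}$ with probability tending to $1/2$. The high-probability upper bound in \cite[Theorem 3]{StojnicSOCP} should therefore be read with some slack. For these signals, Theorem~\ref{thm:main}(ii) shows that any slack much larger than $n^{-1/2}$ suffices.

\section{SOCP's distribution -- signed $\x$}\label{sec:signed}

When $\xt$ is known to be nonnegative, one solves
\begin{equation}\label{eq:socp+}
\min_{\x\ge0}\ \|\x\|_1\qquad\text{subject to}\qquad\|\y-A\x\|_2\le r .
\end{equation}
We add the same sign constraint to \eqref{eq:aux}. A regular solution is now a nonzero $\x\ge0$ with $\Theta(\z(\x))=r$ such that, for some $\theta>0$, we have $u_i(\x)\le\theta$ for all $i$, with equality on the support of $\x$.

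These solutions correspond to the $r$-points on $L_\omega$, for nonzero $\omega\in\{0,1\}^n$, that satisfy
\begin{equation}\label{eq:side+}
\operatorname{sign}(\x)=\omega,\qquad u_i\le\theta\ \text{ whenever }\omega_i=0 .
\end{equation}
As in Section~\ref{sec:match}, they form a finite convex set, so there is at most one. We call it $\x_{socp+}$ for $\Phi$ and $\x_{aux+}$ for $\Psi$.

Unlike \eqref{eq:socp}, the program \eqref{eq:socp+} can be infeasible. Let
\[
\Omega=\Big\{\min_{\x\ge0}\|\y-A\x\|_2<r<\|\y\|_2\Big\}.
\]
On $\Omega$, Slater's condition holds and the solution is regular. Conversely, a regular solution is optimal and nonzero, so $\|\y\|_2>r$. Slightly increasing one of its positive coordinates lowers the residual. Thus $\x_{socp+}$ exists exactly on $\Omega$.

\begin{theorem}\label{thm:signed}
Let $m,n\ge1$ and $\sigma,r,a>0$. Let $\Lambda_+$ be \eqref{eq:Lambda} with $\x_{aux+}$ in place of $\x_{aux}$. For every Borel $F\ge0$,
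\[
E\big[F(\x_{socp+})\mathbf 1_\Omega\big]=E\big[F(\x_{aux+})\,\Lambda_+\big].
\]
In particular, \eqref{eq:socp+} is strictly feasible with probability $P(\|\y\|_2\le r)+E\Lambda_+$. For $a=\sqrt m$, the bounds \eqref{eq:Lbound} hold for $\Lambda_+$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:level} on $L_\omega$ to $F$ times the indicator of \eqref{eq:side+}, and sum over $\omega$. The choice $F=1$ gives the feasibility probability. The bounds on $\Lambda_+$ follow as in Theorem~\ref{thm:exact}.
\end{proof}

\section{Extending the identity to LASSO and other convex programs}\label{sec:lasso}

The weight $\Lambda$ involves the support size, which is specific to polyhedral problems. It disappears if we sum over $m$. Lemma~\ref{lem:affine} with $d=0$ and $F=1$ gives $\sum_{m\ge1}p_a(m)=P(h<a)$. So we can define a random number of equations $M$ by
\[
P(M=m)=p_a(m)\quad(m\ge1),\qquad P(M=0)=P(h\ge a).
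\]
Given $M$, let $G_M$ be an $M\times N$ standard normal matrix, with $\|G_0\z\|_2=0$. Write $\Psi_+=\max(\Psi,0)$.

\begin{theorem}\label{thm:convex}
Let $a>0$, and let $K\subset\R^N$ be nonempty and convex.
\begin{enumerate}
\item[(i)] We have $\ \inf_{\z\in K}\|G_M\z\|_2\ \overset d=\ \inf_{\z\in K}\big(a\|\z\|_2-\h^T\z\big)_+$.
\item[(ii)] Let $K$ be closed. Let $H:K\times[0,\infty)\to\R$ be continuous, convex and nondecreasing in its second argument, and let $H(\cdot,0)$ have bounded sublevel sets. Then the optimal values
\[
\min_{\z\in K}H(\z,\|G_M\z\|_2)\qquad\text{and}\qquad\min_{\z\in K}H(\z,\Psi_+(\z))
\]
have the same law. If one problem almost surely has a unique minimizer, then so does the other, and the two minimizers have the same law.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) First let $K$ be a polytope. Take $\z$ in the relative interior of a face, with $\Theta(\z)>0$. Then $\z$ minimizes $\Theta$ over $K$ if and only if it is a positive minimizer on the affine hull of that face and $\nabla\Theta(\z)^T(\z'-\z)\ge0$ for all $\z'\in K$. An affine hull that contains $0$ has no positive minimizer. So when $\min_K\Theta>0$, the set of minimizers is finite and convex, and it is a single point.

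Fix $u\ge0$. Apply Lemma~\ref{lem:affine} on each face to the indicator of these conditions and of $\z^T\nabla\Theta(\z)>u$. Then sum over faces and over $m\ge1$. The Poisson weights sum to one, so
\[
P\big(\min_K\|G_M\z\|_2>u\big)=P\big(\min_K\Psi>u\big).
\]
For general $K$, use the convex hulls of the initial segments of a dense sequence in $K$. The minima decrease pointwise to the infima.

(ii) Let $v$ be the optimal value of either problem. The set
\[
K_u=\{\z/s:\ \z\in K,\ s>0,\ H(\z,s)<u\}
\]
is the image of a convex set under the perspective map, so it is convex. By homogeneity, $v<u$ if and only if the infimum over $K_u$ of $\|G_M\z\|_2$, respectively of $\Psi_+(\z)$, is less than $1$. So the values agree in law by (i).

Now let $g\ge0$ be a finite convex function on $\R^N$. Let $v_\epsilon$ be the optimal value for $H+\epsilon g$, and let $\mathcal A$ be the set of minimizers for $H$. If $\z_\epsilon$ is a minimizer for $H+\epsilon g$, then
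\[
g(\z_\epsilon)\le(v_\epsilon-v)/\epsilon\le\min_{\mathcal A}g .
\]
As $\epsilon\downarrow0$, the points $\z_\epsilon$ stay bounded and accumulate only in $\mathcal A$. So the ratio tends to $\min_{\mathcal A}g$. On $\{v<u\}$, the set $\mathcal A$ lies in the fixed compact set $\{H(\cdot,0)\le u\}$. Dominated convergence gives
\[
\frac{E(u-v)_+-E(u-v_\epsilon)_+}{\epsilon}\ \longrightarrow\ E\big[\mathbf 1\{v<u\}\min_{\mathcal A}g\big].
\]
The left side is the same for the two problems, and hence so is the right side. This extends to every finite convex $g$, by considering $(g+C_1)_+$ for large $C_1$.

The choices $g=\pm z_i$ show that the expected width of $\mathcal A$ in each coordinate, on $\{v<u\}$, is the same for the two problems. So uniqueness transfers. The choices $g=e^{\xi^T\z}$ then identify the law of the minimizer on $\{v<u\}$. Finally let $u\to\infty$.
\end{proof}

Theorem~\ref{thm:convex} applies to least squares with any norm as penalty or constraint. When the minimizer is unique, it also gives a bound for fixed $m$. Take $a=\sqrt m$ and keep only the event $\{M=m\}$. The minimizers $\hat\z_m$ and $\hat\z_{aux}$ then satisfy
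\begin{equation}\label{eq:dom}
P(\hat\z_m\in\mathcal E)\le\sqrt{4\pi m}\ P(\hat\z_{aux}\in\mathcal E)\qquad\text{for every Borel set }\mathcal E .
\end{equation}
Unlike the CGMT, this needs no gap between the optimal costs inside and outside $\mathcal E$. We illustrate it with the LASSO.

\begin{corollary}\label{cor:lasso}
Assume (A1)--(A3), write $p_*=(t_*,\theta_*)$, and set $\lambda=r\theta_*$. Let $\x_{lasso}$ minimize $\frac12\|\y-A\x\|_2^2+\lambda\|\x\|_1$. For every $1$-Lipschitz $g$ and every $\epsilon\in(0,1]$,
\[
P\big(|g(\x_{lasso})-Eg(\x_*)|>\epsilon\big)\le C\sqrt n\,e^{-cn\epsilon^2}.
\]
\end{corollary}
\begin{proof}
The auxiliary objective is $\frac12\Psi_+(\z(\x))^2+\lambda\|\x\|_1$, and $\Psi(\z(\cdot))$ is strictly convex. On a nontrivial segment of minimizers, $\Psi_+^2$ would be affine, which forces $\Psi<0$ at the interior points. Each of them would then be a local minimizer of $\|\x\|_1$, and so equal to $0$, which is impossible. Hence the minimizer is unique and \eqref{eq:dom} applies.

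A point with $\uu(\x)\in\theta\,\partial\|\x\|_1$ and $\Psi(\z(\x))=\lambda/\theta$ is this minimizer. So $\x(p)$ is the minimizer whenever $p$ is a zero of \eqref{eq:Fn} with $\kappa$ replaced by $\kappa\theta_*/\theta$. The mean of the modified map still vanishes at $p_*$, and its random part is unchanged. In its Jacobian, $-S$ becomes $-S-\kappa t/\theta$. The determinant is then $-\frac2t(\Delta+U\kappa t/\theta)\le-c$.

The proof of Lemma~\ref{lem:conc} therefore applies. It places the auxiliary minimizer within $C\epsilon$ of $\x_*$ with probability at least $1-Ce^{-cn\epsilon^2}$. Gaussian concentration for $g(\x_*)$ and \eqref{eq:dom} finish the proof.
\end{proof}

For such a fixed $\lambda$, this gives accuracy $\sqrt{(\log n)/n}$, compared with $n^{-1/4}$ in \cite{MM,CMW} and $n^{-1/3}\log n$ in \cite{LW}.

\section{Discussion}\label{sec:disc}

For Gaussian systems, the auxiliary problem of \cite{StojnicSOCP} determines the entire law of the SOCP solution. The likelihood ratio depends only on the support size and the norm of the error. In the linear regime it is bounded outside an exponentially unlikely event, which explains why the first-order predictions of the auxiliary problem are correct. It does not tend to one, and this produces the negative terms in \eqref{eq:gw} and \eqref{eq:gf}.

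Several questions remain. Theorem~\ref{thm:main} needs (A3), which \cite{StojnicSOCP} does not impose and Theorem~\ref{thm:exact} does not need. It treats one radius at a time, and it gives no rate of convergence in the central limit theorem. For signed $\x$ we have given the exact law but not its asymptotics. Finally, the proofs use Gaussian entries, Gaussian noise and a loss that depends only on the Euclidean norm of the residual. We do not know whether a similar identity holds for other losses.

\begin{thebibliography}{99}\small

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference}, 2014. arXiv:1303.6672.

\bibitem{BM} M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory}, 2012.

\bibitem{Bellec} P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. \emph{Inf. Inference}, 2023.

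\bibitem{BZ} P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.}, 2021.

\bibitem{CRT} E. Cand\`es, J. Romberg and T. Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 2006.

\bibitem{CMW} M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.}, 2023. arXiv:2007.13716.

\bibitem{Donoho} D. L. Donoho. High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension. \emph{Discrete Comput. Geom.}, 2006.

\bibitem{GNP} L. Goldstein, I. Nourdin and G. Peccati. Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \emph{Ann. Appl. Probab.}, 2017. arXiv:1411.6265.

\bibitem{Gordon} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, 1988.

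\bibitem{LS} G. Lecu\'e and Z. Shang. Sharp convergence rate of the estimation error of LASSO via the Feature Space Decomposition method. arXiv:2610.30622, 2026.

\bibitem{LW} G. Li and Y. Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. arXiv:2401.03923, 2024.

\bibitem{LXW} Z. Li, C. Xie and Q. Wang. Asymptotic normality and confidence intervals for prediction risk of the min-norm least squares estimator. \emph{ICML}, 2021.

\bibitem{Louart} C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.

\bibitem{MT} M. B. McCoy and J. A. Tropp. From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete Comput. Geom.}, 2014. arXiv:1308.5265.

\bibitem{MM} L. Miolane and A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.}, 2021. arXiv:1811.01212.

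\bibitem{Panahi} A. Panahi. A Gaussian comparison theorem for training dynamics in machine learning. arXiv:2603.09310, 2026.

\bibitem{Stojnic09} M. Stojnic. Various thresholds for $\ell_1$-optimization in compressed sensing. arXiv:0907.3666, 2009.

\bibitem{StojnicLASSO} M. Stojnic. A framework to characterize performance of LASSO algorithms. arXiv:1303.7291, 2013.

\bibitem{StojnicSOCP} M. Stojnic. A performance analysis framework for SOCP algorithms in noisy compressed sensing. arXiv:1304.0002, 2013.

\bibitem{TAH} C. Thrampoulidis, E. Abbasi and B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory}, 2018. arXiv:1601.06233.

\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.

\end{thebibliography}

\end{document}
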